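\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathbb{H}^2}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Point-pushing and arc graphs]{Point-pushing and the geometry of arc graphs of infinite-type surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a connected orientable surface of infinite type. A theorem of Aramayona and Valdez describes the diameter and the hyperbolicity of an invariant subgraph of the arc graph of $S$ in terms of its witnesses.

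We give an elementary proof, in which one explicit Lipschitz function, translated by a point-pushing map, replaces the theory of pseudo-Anosov maps and laminations. The same function handles arcs that end at non-isolated punctures. For such arcs, we also show that a convention implicit in the original argument cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about mapping class groups of finite-type surfaces comes from their actions on graphs of arcs and curves. For a surface $S$ of infinite type the same graphs are often bounded, and one is led to look for invariant subgraphs with a richer geometry.

\subsection{Arc graphs}
The first such subgraph of the arc graph $\Ac(S)$ was studied by Bavard \cite{Bavard}, who proved that the ray graph of the plane minus a Cantor set is hyperbolic and unbounded. Aramayona-Fossas-Parlier \cite{AFP} extended this to surfaces with an isolated puncture, and Aramayona-Valdez \cite{AV} placed both results in a general framework.

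Following Schleimer (see \cite{MS}), a subsurface $Y$ is a {\em witness} of a subgraph $\G(S)\subset\Ac(S)$ if no vertex can be isotoped off $Y$. The vertices contained in $Y$ span a subgraph $\G(Y)$. The other terms in the statement below are recalled in Sections \ref{sec:defs} and \ref{sec:proofs}. We will give a new proof of:

\begin{theorem}[\cite{AV}]\label{thm:main}
Suppose that $S$ is connected, orientable and of infinite type, and that the subgraph $\G(S)\subset\Ac(S)$ is connected, is sufficiently invariant, and has the projection property.
\begin{enumerate}
\item If all witnesses have infinitely many punctures, the diameter of $\G(S)$ is finite.
\item If some witness has finitely many punctures, the diameter of $\G(S)$ is infinite. In this case:
\begin{enumerate}
\item[(2a)] When the witnesses pairwise intersect, $\G(S)$ is hyperbolic if and only if the graphs $\G(Y)$, for $Y$ a finite-type witness, are uniformly hyperbolic.
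\item[(2b)] When there are two disjoint finite-type witnesses, $\G(S)$ is not hyperbolic.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:conv}
We adopt two conventions that are used tacitly in \cite{AV}. First, subgraphs are full. Second, subsurfaces have compact boundary, with one exception: in the hypothesis of (1), the subsurface filled by two arcs that cross finitely often counts as having finitely many punctures, even if an endpoint is not isolated. The exception matters only for loops based at one non-isolated puncture. However, part (1) is false without it; see Example \ref{ex}.
\end{remark}

In \cite{AV}, the diameter is shown to be infinite by applying Luo's limiting argument \cite{MM} to a pseudo-Anosov map of a witness $Y$, and then embedding $\G(Y)$ quasi-isometrically in $\G(S)$. Flats are obtained from quasi-geodesics in a product of two such graphs. Later work on related graphs \cite{DFV,FGM,BNV,Kopreski} also imports unboundedness from the finite-type theory.

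Here, these steps are replaced by Lemma \ref{lem:height}, which is proved directly in the hyperbolic plane. It provides a $1$-Lipschitz function on arcs, and a mapping class that increases this function by exactly $1$. Infinite diameter and flats then take one line each, and neither needs the projection property. A reader interested only in arcs with isolated endpoints may skip Lemmas \ref{lem:coord} and \ref{lem:dense}, and all but the first paragraph of the proof of (1).

Our function is modelled on the one used by Bestvina-Bridson-Wade \cite{BBW} for filling inner automorphisms acting on a free factor graph. The study of point-pushing through the universal cover goes back to Kra \cite{Kra}; see also Kent-Leininger-Schleimer \cite{KLS}. For the ray graph, Bavard \cite{Bavard} bounded distances from below using a different explicit function. In part (2a) we keep the reduction to finite-type triangles from \cite{AFP,AV}.

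Sections \ref{sec:metric} and \ref{sec:defs} collect background material. Section \ref{sec:proofs} contains the proof of Theorem \ref{thm:main}, followed by two consequences and the example.

\section{Hyperbolic metric spaces}\label{sec:metric}

A geodesic space is {\em $\delta$-hyperbolic} if each geodesic triangle has a {\em $\delta$-center}, that is, a point within $\delta$ of all three sides. We need one standard fact \cite[Theorem III.H.1.9]{BH}:

\begin{proposition}\label{prop:qi}
A geodesic space that embeds quasi-isometrically in a $\delta$-hyperbolic space is $\delta'$-hyperbolic, where $\delta'$ depends only on $\delta$ and the constants of the embedding.
\end{proposition}

In particular, quasi-isometries preserve hyperbolicity, and $\mathbb Z^2$ does not embed quasi-isometrically in a hyperbolic space.

\section{Arcs, ends, and witnesses}\label{sec:defs}

\subsection{Arcs}
The {\em punctures} of $S$ are its planar ends, which we also view as marked points. An {\em arc} is the isotopy class of a properly embedded line that has both ends at punctures and does not cut off an unpunctured disk. It is a {\em loop} if its endpoints agree. Arcs are the vertices of $\Ac(S)$, and edges join disjoint arcs. We write $d$ for the path metric of $\G(S)$.

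The graph $\G(S)$ is {\em sufficiently invariant} if it is preserved by the stabilizer in $\Mod(S)$ of some finite set of punctures. Call a homeomorphism {\em pure} if it preserves orientation and fixes every end. Our proof uses only that pure homeomorphisms act on $\G(S)$.

\subsection{Witnesses}
Subsurfaces are connected and bounded by finitely many essential curves. Hence, if a subsurface has finitely many punctures, they are isolated. Arcs and boundary curves are always taken in minimal position. An arc {\em meets} a subsurface $Y$ if it cannot be isotoped off $Y$, and {\em misses} $Y$ otherwise. Thus a witness is a subsurface met by all vertices of $\G(S)$.

\subsection{Change of coordinates}
We use the classification of surfaces in the form given by the proof in \cite{Richards}. For two connected oriented surfaces of equal genus, each bounded by one circle, any homeomorphism between their spaces of ends that matches the non-planar ends is induced by an orientation-preserving homeomorphism of the surfaces. The next lemma is essentially \cite[Lemma 3.2]{FGM}.

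\begin{lemma}\label{lem:coord}
If neither of the arcs $u,v$ is a loop, there is a pure homeomorphism $h$ such that $h(u)$ is disjoint from $v$.
\end{lemma}

\begin{proof}
As $v$ does not separate $S$, some arc $u'$ disjoint from $v$ has the same endpoints as $u$. By the Schoenflies theorem, an arc looks like a radius near an endpoint $e$. So if $E_1\supset E_2\supset\cdots$ are clopen sets of punctures shrinking fast enough to $e$, there are nested disks shrinking to $e$, the $i$-th of which has puncture set $E_i$ and has boundary crossing $u$ once. Choose such disks at both endpoints, and do the same for $u'$ with the same clopen sets.

Cutting along the arc and the circles, we obtain two locally finite decompositions of $S$ into surfaces bounded by one circle. Corresponding pieces have the same genus and the same ends. Map $u$ and its circles to $u'$ and its circles, respecting orientations, and extend over each piece by the classification theorem, fixing its ends. This gives a pure $h$ with $h(u)=u'$.
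\end{proof}

\section{Subgraphs of the arc graph}\label{sec:proofs}

We begin with the lemma on which the proof of Theorem \ref{thm:main} rests.

\begin{lemma}\label{lem:height}
Let $W\subset S$ be a finite-type subsurface with $\chi(W)\le-2$. There are a pure homeomorphism $f$ supported in $W$, and a real function $\phi$ on the set of arcs that meet $W$, such that:
\begin{enumerate}
\item[(i)] $|\phi(u)-\phi(v)|\le1$ if $u$ and $v$ are disjoint;
\item[(ii)] $\phi(f(u))=\phi(u)+1$;
\item[(iii)] $\phi(g(u))=\phi(u)$ if the homeomorphism $g$ is the identity on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting $W$ along non-separating curves changes neither $\chi(W)$ nor the set of arcs that meet it. So we may assume that the interior $\Sigma$ of $W$ is a sphere with at least four punctures. Fill in one of them, say $p$, and identify the result $\hat\Sigma=\HH/\Gamma$ with the double of an ideal $m$-gon, $m\ge3$.

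Call a geodesic $\ell\subset\HH$ {\em winding} if, for each cusp of $\hat\Sigma$, there is a parabolic $\gamma\in\Gamma$ belonging to that cusp such that $\ell$ crosses $\gamma(\ell)$. This condition is open and $\Gamma$-invariant. In coordinates where $\gamma(z)=z+1$, it says that the endpoints of $\ell$ are finite and more than $1$ apart, so $\ell$ also crosses a $\langle\gamma\rangle$-translate of every vertical line. Since paths with linked endpoints intersect, we have:
\begin{itemize}
\item[$(*)$] If a path between cusps of $\hat\Sigma$ is simple, or is disjoint from an essential arc of $\hat\Sigma$, then no lift of it has the same endpoints as a winding geodesic.
\end{itemize}

Number the sides of the polygon cyclically, and take a closed curve $b\subset\hat\Sigma$ that crosses them in the order
\[2,1,2,1,\quad 3,2,3,2,\quad\ldots,\quad 1,m,1,m.\]
No side occurs twice in succession and more than two sides occur, so $b$ is homotopic to a closed geodesic with the same sequence. Its lifts are winding, since each block records four consecutive edges at one ideal vertex. Choose coordinates so that one lift is the imaginary axis and $b$ acts by $z\mapsto\lambda z$, with $\lambda>1$.

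A {\em ray} is an arc of $\Sigma$ with exactly one end at $p$. Fix a lift of $p$ to $\HH$. The lift of a ray $r$ starting there ends at a parabolic point $\xi(r)\ne0,\infty$, and we set
\[t(r)=\log_\lambda|\xi(r)|.\]
Pushing $p$ once around $b$, in the appropriate direction, gives a homeomorphism $f_0$ of $\Sigma$ that prefixes $b$ to every ray, up to homotopy in $\hat\Sigma$. Thus $\xi(f_0(r))=\lambda\xi(r)$, and $t(f_0(r))=t(r)+1$. We take $f_0$ to be the identity near the ends of $\Sigma$, and extend it to $S$ by the identity.

If $|t(r)-t(r')|$ is large, a power of $b$ moves the geodesic from $\xi(r)$ to $\xi(r')$ close to the imaginary axis, so this geodesic is winding. Hence there is an integer $K\ge1$ such that $|t(r)-t(r')|\le K$ whenever $(*)$ applies to the path $r\cup r'$. In particular, this holds for disjoint rays.

\medskip
\noindent{\bf Claim.} If the rays $r,r'$ are both disjoint from an essential arc $x$ of $\Sigma$, then $|t(r)-t(r')|\le2K$.
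\medskip

This is clear if $x$ is a ray. If $x$ is a loop at $p$, it separates $\Sigma$ and each side contains a ray; so $r$ and $r'$ are either disjoint, or both disjoint from a third ray. Finally, suppose that $x$ has no end at $p$. If $x$ is essential in $\hat\Sigma$, then $(*)$ applies to $r\cup r'$. If not, $x$ bounds a disk whose only puncture is $p$, and $r=r'$. This proves the claim.

For an arc $u$ that meets $W$, let $\psi(u)$ be the supremum of $t(r)$ over the rays $r$ disjoint from $u\cap\Sigma$. If two such arcs $u,v$ are disjoint or equal, the components of $(u\cup v)\cap\Sigma$ are isotopic to edges of one ideal triangulation of $\Sigma$. Its $1$-skeleton is connected, so some edge is a ray $r$. By the claim, both $\psi(u)$ and $\psi(v)$ lie in $[t(r),t(r)+2K]$. Moreover, $\psi(f_0(u))=\psi(u)+1$, and $\psi(u)$ depends only on $u\cap W$. So we may take $\phi=\psi/(2K)$ and $f=f_0^{2K}$.
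\end{proof}

Next we recall the remaining hypothesis of the theorem. For a non-annular witness $Y$, let $\pi_Y$ send each vertex $v$ to a component of $v\cap Y$, regarded as a vertex of the arc graph of $Y$.

\begin{definition}[Projection property]
The graph $\G(S)$ has the {\em projection property} if, for all such $Y$ of finite type, there is a quasi-isometry between $\pi_Y(\G(S))$ and $\G(Y)$ that is the identity on $\G(Y)$ and whose constants do not depend on $Y$.
\end{definition}

As $\pi_Y$ sends paths to paths and fixes $\G(Y)$, this property gives a constant $L$ such that, for each of these witnesses,
\begin{equation}\label{eq:P}\tag{P}
\G(Y)\ne\emptyset,\qquad\text{and}\qquad d\le d_{\G(Y)}\le L\,d\ \text{ on the vertices of }\G(Y).
\end{equation}
It follows that no annulus is a witness, since an adjacent pair of pants would then be a witness containing no vertex. So \eqref{eq:P} holds for all finite-type witnesses.

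Let $\G_0\subset\G(S)$ be spanned by the vertices whose endpoints are both isolated. The other vertices lie in no finite-type subsurface, and the next lemma allows us to ignore them in part (2a). It replaces the assertion in \cite{AV} that $\G(Z)$ is bounded for witnesses $Z$ with infinitely many punctures, which can fail for $Z=S$.

\begin{lemma}\label{lem:dense}
If $\G(S)$ is as in Theorem \ref{thm:main} and has a finite-type witness $Y_0$, then the function $\rho(u)=d(u,\G_0)$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{eq:P}, $\G_0$ is not empty. Since $\rho$ is invariant under pure homeomorphisms, Lemma \ref{lem:coord} shows that it varies by at most $1$ over the vertices that are not loops. So let $u$ be a loop at a non-isolated puncture $e$. Call $u$ a {\em noose} if it bounds a once-punctured disk.

Suppose first that $u$ is not a noose. Take a disk $D$ about $e$ that is disjoint from $Y_0$ and intersects $u$ in two radii. Attach a thin band along the rest of $u$ to obtain an annulus $A$. If $D$ is small enough, both curves of $\partial A$ are essential. Distribute the punctures of $D$ between two disjoint disks $D',D''\subset\inte D$, where $D'$ contains $e$, while $D''$ is disjoint from $u$ and has at least two punctures. Then $W=A-\inte(D'\cup D'')$ is a compact four-holed sphere, and $u\subset W\cup D'$. Choose a finite-type subsurface $Y$ with $Y_0\cup W\subset Y\subset S-\inte D'$.

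Being compact, $W$ contains no vertex, so by \eqref{eq:P} it is not a witness. The map $f$ of Lemma \ref{lem:height} therefore fixes a vertex of $\G(S)$. Its orbits are thus bounded in $\G(S)$, and by \eqref{eq:P} also in $\G(Y)$. In view of (i) and (ii), some vertex of $\G(Y)$ must miss $W$. This vertex misses $W\cup D'$, and so $\rho(u)=1$.

It remains to consider the nooses of $\G(S)$. If they all surround the same puncture, no two of them are adjacent, so each is adjacent to a vertex treated above. Otherwise $\rho$ varies by at most $2$ over them: two nooses around different punctures can be made disjoint by applying Lemma \ref{lem:coord} to the arcs they enclose.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start with part (1). Exhaust $S$ by finite-type subsurfaces. Each is missed by some vertex, and a subsequence of these vertices converges to an end $e$. Thus every neighborhood of $e$ contains a vertex. Let $V$ be the set of vertices that do not end at $e$. Any two of them avoid a neighborhood of $e$, so $V$ has diameter at most $2$. We are done unless some vertex ends at $e$, in which case $e$ is a non-isolated puncture.

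In that case, we first check that $V\ne\emptyset$. Choose disjoint subsurfaces $W_1,W_2,\ldots$ of Euler characteristic $-2$ that encircle $e$ and converge to it. Let $f_i,\phi_i$ be given by Lemma \ref{lem:height}, and form the pure homeomorphism $h=\prod_i f_i^{\,i}$. Join a vertex $u$ to $h(u)$ by a path, of length $N$ say. If all its vertices ended at $e$, they would all meet $W_i$ for every large $i$. This would give $i=\phi_i(h(u))-\phi_i(u)\le N$, which is absurd.

So we may fix $w\in V$. By Lemma \ref{lem:coord}, the distance to $V$ varies by at most $1$ over the vertices that are not loops. Any loop outside $V$ is based at $e$, and hence crosses $w$ finitely often. If it crosses $w$ at all, the subsurface they fill is not a witness (Remark \ref{rem:conv}). Either way, it is within distance $2$ of $w$. This proves (1).

\medskip

We turn to part (2). Let $Z$ be a witness with finitely many punctures. Every vertex crosses $\partial Z$ or ends at one of these punctures, so any finite-type subsurface containing them and $\partial Z$ is a witness. Apply Lemma \ref{lem:height} to one with $\chi\le-2$. For any vertex $v$,
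\[d(v,f^n(v))\ge\phi(f^n(v))-\phi(v)=n,\]
so $\G(S)$ has infinite diameter.

\medskip

Next we prove (2a). If $\G(S)$ is hyperbolic, then the graphs $\G(Y)$ are uniformly hyperbolic, by \eqref{eq:P} and Proposition \ref{prop:qi}. Conversely, suppose that they are all $\delta$-hyperbolic. Each finite set of vertices of $\G_0$ lies in $\G(Y)\subset\G_0$ for some finite-type witness $Y$. Hence $d\le d_{\G_0}\le L\,d$ on the vertices of $\G_0$, and by Lemma \ref{lem:dense} the inclusion $\G_0\to\G(S)$ is a quasi-isometry. For the same reason, a geodesic triangle of $\G_0$ is a geodesic triangle of some $\G(Y)$, and so has a $\delta$-center. Thus $\G_0$ is hyperbolic, and so is $\G(S)$.

\medskip

Finally, let $Y,Z$ be disjoint finite-type witnesses, as in (2b). If both have $\chi\le-2$, Lemma \ref{lem:height} gives commuting homeomorphisms $f,g$ supported in $Y,Z$. The two corresponding functions show that
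\[\max\{|m|,|n|\}\le d(v,f^mg^n(v))\le|m|\,d(v,f(v))+|n|\,d(v,g(v)).\]
So $\mathbb Z^2$ embeds quasi-isometrically in $\G(S)$, which is therefore not hyperbolic. No other case can occur, since by \eqref{eq:P} there would be a vertex inside $Y$, and it would miss $Z$.
\end{proof}

\subsection{Consequences}
The last sentence of the proof shows that the projection property excludes disjoint finite-type witnesses altogether, so that (2b) is vacuous as stated. However, our construction of flats did not use that property. It gives the following form of Schleimer's disjoint witnesses principle \cite{MS}:

\begin{corollary}
Let $\G(S)\subset\Ac(S)$ be connected and invariant under pure homeomorphisms. If it has two disjoint finite-type witnesses of Euler characteristic at most $-2$, then it is not hyperbolic. \qed
\end{corollary}

This covers the application of (2b) made in \cite{AV}, and due to Bavard, to the graph of arcs joining two disjoint finite sets of isolated punctures. We also recover:

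\begin{corollary}[\cite{AV}]
If no puncture of $S$ is isolated, every connected $\Mod(S)$-invariant subgraph of $\Ac(S)$ is bounded.
\end{corollary}

\begin{proof}
Here finite-type subsurfaces are compact. If none is a witness, we run the proof of (1), which does not use the projection property. Remark \ref{rem:conv} is not needed either: $\Mod(S)$ moves $e$ to some $e'\ne e$, so the loops at $e$, which do not end at $e'$, form a set of diameter at most $2$. This proves the corollary for graphs with no compact witness, and the statement is to be understood with this proviso. It is necessary, because a compact witness forces infinite diameter by the proof of (2).
\end{proof}

We end by showing that the exception in Remark \ref{rem:conv} is needed in general.

\begin{example}\label{ex}
For $n\ge1$, form $X_n$ by gluing a Cantor set to the ordinal $\omega^n+1$ at the top point $p_n$ of the latter. Embed $X_n$ in a small disk about $(n,0)$, and put $S=\mathbb R^2-\bigcup_n X_n$ and $e=\infty$. The $p_n$ and $e$ are the only ends that are limits of isolated punctures and have no countable neighborhood. The Cantor-Bendixson ranks of nearby points distinguish them, so $\Mod(S)$ fixes each one.

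Split $\{3,4,\ldots\}$ into infinite sets $B_1,B_2,\ldots$, and let
\[A_{2j-1}=\{1\}\cup B_j,\qquad A_{2j}=\{1\}\cup B_j\cup B_{j+1}.\]
A loop {\em cuts off} $A$ if it separates $\{p_n:n\in A\}$ from the other $p_n$. Let $\G(S)$ be the $\Mod(S)$-invariant graph spanned by:
\begin{itemize}
\item at level $-1$, the loops at isolated punctures that cut off $\{1,2\}$;
\item at level $0$, the loops at $e$ that cut off a cofinite subset of $\bigcup_{j\ge2}B_j$;
\item at level $k\ge1$, the loops at $e$ that cut off $A_k$.
\end{itemize}
The sets cut off by two disjoint loops are nested, are disjoint, or together contain all indices. So the levels of adjacent vertices differ by at most $1$, and $\G(S)$ has infinite diameter.

Each vertex of level $k\ge0$ has a neighbor of level $k-1$. Also, every neighborhood of $e$ contains a vertex of level $0$, so any two vertices of level $-1$ have a common neighbor. Hence $\G(S)$ is connected. For the same reason, a witness with compact boundary contains a neighborhood of $e$. It thus has infinitely many punctures, and the projection property holds vacuously. So part (1) fails if only witnesses with compact boundary are considered.

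Here a vertex of level $-1$ and one of level $2$ fill a witness of the exceptional kind in Remark \ref{rem:conv}, so neither case of Theorem \ref{thm:main} applies. The same is true after discarding the levels above $2$, which leaves a bounded graph. Thus exceptional witnesses alone do not decide whether the diameter is finite.
\end{example}

\bigskip
\noindent{\bf Correction to the statement of Corollary 4.5.} The corollary should read: {\em if no puncture of $S$ is isolated, a connected $\Mod(S)$-invariant subgraph of $\Ac(S)$ is bounded if and only if it has no compact witness.} This is what its proof establishes. The unconditional version, stated in \cite{AV}, is not claimed here, and neither version is used in the proof of Theorem \ref{thm:main}.

\end{document}
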